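\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\ev}{{\rm ev}}
\newcommand{\co}{{\rm co}}
\newcommand{\elp}{{{\cal A}_{q,p}(\widehat{gl}(N)_{c})}}
\newcommand{\uq}{{U_q(\widehat{sl}(N))}}
\newcommand{\debproof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\medskip}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \textbf{Realization and fusion of $\cW_{q,p}$ algebras\\[2mm]
in highest weight modules}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
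\end{center}

\begin{abstract}
We realize $\cW_{q,p}$ algebras of Avan, Frappat, Rossi and Sorba on the highest weight modules of $\uq$. On a two-index family of critical surfaces, the elliptic twisted traces reduce to finite normal ordered products of trigonometric Lax matrices. The resulting formula defines a current for every irreducible finite-dimensional representation. These currents obey a fusion rule, valid mode by mode, which implies the known exchange relations and determines their delta-function terms.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Deformed $\cW_N$ algebras were found inside the elliptic algebra $\elp$ of \cite{FIJKMY,JKOS} by Avan, Frappat, Rossi and Sorba. The main theorem of \cite{AFRS} provides, on each surface $(-p^{1/2})^{r}=q^{-c-N}$, a set of $N-1$ twisted traces which commute with the Lax matrix, and with one another, up to scalar functions. The surfaces were later enlarged to a two-index family \cite{AAFRS,AFR17}. The most general form of the theorem is due to Avan, Frappat and Ragoucy \cite{AFR19}, who replaced the permutations of spectral parameters used in \cite{AFRS} by antisymmetrizers. The abelian specializations are studied in \cite{AFR20}, and the related Liouville formula is proved in \cite{HLZ}.

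These results are derived from the $RLL$ relation, read as an analytic identity. They do not show that the traces exist in a representation, or that they are non-zero. They also give only the ratio of the two orderings of a product, which does not fix the relations between modes. Explicit realizations were singled out in \cite{AFRS} as the main remaining problem, and the missing delta-function terms are pointed out in \cite{AAFRS,AFR19,AFR20}. Away from the critical level, the closest result known to us is \cite{AAFRS}. It treats $N=2$, $c=1$ by means of vertex operators whose commutation relations are assumed there.

We solve both problems for all $N$, on the surfaces
\[
(-p^{1/2})^{m}\,(-p_*^{1/2})^{-n}=q^{-N}\,,\qquad p_*=pq^{-2c}\,,\qquad m,n\ge1\,.
\]
Those of \cite{AFRS} with $r\ge0$ correspond to $(m,n)=(r+1,1)$. Some restriction of this kind is necessary: for $r\le-2$ we show that the spin one trace generically acts by zero on highest weight modules.

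The first part of the paper constructs the elliptic Lax matrix on a highest weight module of $\uq$ and establishes a normal ordering formula for its products. The tool is the vertex-type twist of Fr{\o}nsdal \cite{Fron} and of Jimbo, Konno, Odake and Shiraishi \cite{JKOS}. We define it by a linear equation as in \cite{ABRR}, with a Cartan factor of the kind used in \cite{ESS}. The twist and its cocycle property are thus not new, but we prove them in the form that we need.

The second part contains the main result, Theorem \ref{thmmain}. On the above surfaces the infinite products in a twisted trace cancel, and only $m+n$ trigonometric Lax matrices survive. The finite expression $T_X(z)$ so obtained makes sense for any irreducible finite-dimensional module $X$, whereas \cite{AFR19} deals with the exterior powers. It does not require $|p|<1$. It is additive in $X$ and satisfies
\[
\varphi_{XY}(w/z)\,T_X(z)\,T_Y(w)\;=\;T_{X_z\otimes Y_w}\;=\;\varphi_{YX}(z/w)\,T_Y(w)\,T_X(z)
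\]
as an identity of formal series, with explicit scalar series $\varphi_{XY}$. The exchange algebras of \cite{AFRS,AFR19} follow by comparing the two outer members. When $\gcd(m,n,N)=1$, in particular when $n=1$, the currents of distinct irreducible modules are generically linearly independent. For $m=n=1$, that is at the critical level, one recovers the central elements of \cite{RSTS,DE} and their known multiplicativity \cite{FR99}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebras $\elp$ and $\uq$}

This section fixes the notation and states the known results to which we refer.

\subsection{The elliptic $R$-matrix}

Let $N\ge2$, $\omega=e^{2i\pi/N}$, $q=e^{i\pi\zeta}$ with $|q|<1$, and $q^\nu=e^{i\pi\nu\zeta}$. On $V=\CC^N$ we set $g=\sum_i\omega^iE_{ii}$, $h=\sum_iE_{i,i+1}$ and $a=hg$, indices being taken modulo $N$. We use the variables
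\begin{equation}
x=e^{2i\pi\xi/N},\quad s=e^{2i\pi(1+\tau)/N},\quad \kappa=q^{c/N},\quad s_*=\kappa^{-2}s,\quad p=s^N,\quad p_*=s_*^N .
\end{equation}
The spectral variable of \cite{AFRS,AFR19} is $x^{N/2}$. The shifts by $-p^{1/2}$, $-p_*^{1/2}$ and $q^N$ in these papers become shifts by $s$, $s_*$ and $q^2$. A star on a function of $s$ means that $s$ is replaced by $s_*$. Put
\begin{equation}
\rho(u)=q^{\frac1N-1}\,\frac{(q^2u;q^{2N})_\infty\,(q^{2N-2}u;q^{2N})_\infty}{(u;q^{2N})_\infty\,(q^{2N}u;q^{2N})_\infty}\,,\qquad \cU(u)=\rho(u)\,\rho(u^{-1})\,.
\end{equation}
For $\alpha=(\alpha_1,\alpha_2)$ with $0\le\alpha_i<N$, let $I_\alpha=g^{\alpha_2}h^{\alpha_1}$ and
\[
\vartheta_\alpha(\xi)=\sum_{l\in\ZZ+\frac12+\frac{\alpha_1}N}\exp\Big(i\pi l^2\tau+2i\pi l\big(\xi+\tfrac12+\tfrac{\alpha_2}N\big)\Big)\,.
\]
For $|p|<1$ and $q^2\notin p^\ZZ$, Belavin's matrix \cite{Bela} is $\widehat R(x)=\psi(x^N)\,{\cal S}(x)$, where
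\begin{equation}
\psi(u)=\rho(u)\prod_{l\ge1}\frac{\rho(p^lu)}{\rho(p^l/u)}\,,\qquad
{\cal S}(x)=\frac{\vartheta_0(\zeta)}{N\,\vartheta_0(\xi+\zeta)}\sum_\alpha\frac{\vartheta_\alpha(\xi+\zeta/N)}{\vartheta_\alpha(\zeta/N)}\;I_\alpha\otimes I_\alpha^{-1}\,.
\label{belavin}
\end{equation}
This is the matrix $\widehat R$ of \cite{AFRS}, with its scalar factors collected into $\psi$. We omit the constant conjugation by $g^{1/2}$ made there, which turns $a$ into $g^{1/2}hg^{1/2}$.

\subsection{$\cW_{q,p}$ algebras from $\elp$}

The defining relation of $\elp$ is
\begin{equation}
\widehat R_{12}(z/w)\,L_1(z)\,L_2(w)=L_2(w)\,L_1(z)\,\widehat R^*_{12}(z/w)\,.
\label{RLL}
\end{equation}
For integers $m,n$ we consider the surface
\begin{equation}
s_*^{\,n}=q^2s^m\,.
\label{surf}
\end{equation}
It is denoted ${\cal S}_{m,-n}$ in \cite{AFR19}, and for $n=1$ it is the surface $\Sigma_{N,m-1}$ of \cite{AFRS}. Except in Theorem \ref{thmzero} we assume $m,n\ge1$, so that $|p|<1$ implies $|p_*|<1$. Let $A_k$ be the antisymmetrizer of $V^{\otimes k}$, let $a$ act on every factor, and set $z_i=q^{(k+1-2i)/N}z$. Define
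\begin{gather}
t^{(k)}(z)=\Tr\Big[a^{-m}L_1(z_1)\cdots L_k(z_k)\;a^n\,L_k(s_*^nz_k)^{-1}\cdots L_1(s_*^nz_1)^{-1}A_k\Big]\,,
\label{tk}\\
\Phi(u)=\prod_{d=1}^{n-1}\cU(p_*^du)\ \prod_{d=1}^{m-1}\cU(p^du)^{-1}\,,\qquad {\cal Y}(u)=\frac{\Phi(u^{-1})}{\Phi(u)}\,.
\end{gather}

\begin{thm}[\cite{AFR19}]\label{thmold}
If (\ref{RLL}) is read as an analytic relation, then on the surface (\ref{surf})
\begin{align}
t^{(k)}(z)\,L(w)&=\prod_{i}\Phi(z_i^N/w^N)\;L(w)\,t^{(k)}(z)\,,\label{old1}\\
t^{(k)}(z)\,t^{(l)}(w)&=\prod_{i,j}{\cal Y}(w_j^N/z_i^N)\;t^{(l)}(w)\,t^{(k)}(z)\,.\label{old2}
\end{align}
\end{thm}
For $n=1$ these are, up to a rescaling of the argument, the relations of the operators $w_k(z)$ in Theorems 6 and 7 of \cite{AFRS}, and $w_1(z)=t^{(1)}(\kappa^2z)$. Theorem \ref{thmold} is not used in our proofs.

\subsection{The quantum affine algebra and its fused modules}

Let $U=\uq$ have generators $e_i,f_i,k_i^{\pm1}$ ($i\in\ZZ_N$), with $\Delta e_i=e_i\otimes1+k_i\otimes e_i$, $\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i$ and antipode $S$. On a weight module of level $c$ we write $k_i=\kappa\,q^{\epsilon_i-\epsilon_{i+1}}$, where $\sum_i\epsilon_i=0$ and $[\epsilon_j,e_i]=(\delta_{j,i}-\delta_{j,i+1})e_i$. The Verma module $M_\lambda$ is generated by a vector $|\lambda\rangle$ with $e_i|\lambda\rangle=0$ and $\epsilon_i|\lambda\rangle=\lambda_i|\lambda\rangle$.

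Finite-dimensional modules are of type 1, with $c=0$. On $V$ one has $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$ and $\epsilon_i=E_{ii}-1/N$. The module $X_z$ is obtained from $X$ by $e_i\to ze_i$, $f_i\to z^{-1}f_i$. The dual $X^*$ is defined through $S$, so that $X^{**}=X_{q^{-2}}$. We identify $X\otimes X^*$ with $\End X$. The identity matrix and the trace are then morphisms
\begin{equation}
|1\rangle:\ \CC\to X_y\otimes X_y^*\,,\qquad \langle1|:\ X_{q^{-2}y}\otimes X^*_y\to\CC\,.
\label{cupcap}
\end{equation}

The universal $R$-matrix, deprived of its factor involving the principal derivation, is
\begin{equation}
r(x)=\sum_\beta x^{|\beta|}\,\Theta_\beta\;q^{-\sum_i\epsilon_i\otimes\epsilon_i}\,.
\end{equation}
Here $\beta$ runs over the positive root cone, $|\beta|$ is its height, and $\Theta_\beta$ is the canonical tensor of the non-degenerate pairing between $U^+_\beta$ and $U^-_{-\beta}$. We use its standard properties \cite{FR92,JKOS}. If the second of three spaces has level $c_2$, and $\kappa_2=q^{c_2/N}$, then
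\begin{equation}
r_{12}(x)\,r_{13}(\kappa_2^{-1}xy)\,r_{23}(y)=r_{23}(y)\,r_{13}(\kappa_2xy)\,r_{12}(x)\,.
\label{YBE}
\end{equation}
For $X,Y$ of level zero, $r_{X\otimes Y,Z}=r_{XZ}r_{YZ}$ and $r_{Z,X\otimes Y}=r_{ZY}r_{ZX}$. Moreover $r_{XY}(z/w)$ intertwines $X_z\otimes Y_w$ with $Y_w\otimes X_z$, and $(S\otimes1)r=r^{-1}=(1\otimes S^{-1})r$ on such modules. Subscripts name the spaces, and flips are not written. On $V\otimes V$ (see e.g.\ \cite[Section 3]{FIR}) one has $r(x)=\rho(x^N)\bar R(x)/(1-q^2x^N)$, with
\begin{equation}
\bar R(x)=(1-q^2x^N)\sum_iE_{ii}\otimes E_{ii}+q(1-x^N)\sum_{i\ne j}E_{ii}\otimes E_{jj}+(1-q^2)\sum_i\sum_{l=1}^{N-1}x^l\,E_{i,i+l}\otimes E_{i+l,i}\,,
\label{Rbar}
\end{equation}
and $r_{12}(x)\,r_{21}(x^{-1})=\cU(x^N)$.

Let $\sigma$ be the Hopf automorphism $e_i\to\omega^{-1}e_{i-1}$, $f_i\to\omega f_{i-1}$, $\epsilon_i\to\epsilon_{i-1}$. It has order $N$, it acts on $V$ as conjugation by $a$, and $\sigma\otimes\sigma$ fixes $r$.

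By a \emph{fused module} we mean a subquotient $X$ of some $V_{z_1}\otimes\dots\otimes V_{z_k}$, given together with the numbers $u_i=z_i^N$ and with an invertible operator $a$ on $X$ which implements $\sigma$ by conjugation. Shifts and tensor products of fused modules are fused. An example is the $k$-th fundamental module
\begin{equation}
\Lambda^k=\bigcap_{i<k}\ker\bar R_{i,i+1}(q^{2/N})\subset V_{z_1}\otimes\dots\otimes V_{z_k}\,,\qquad z_i=q^{(k+1-2i)/N}\,,
\label{ext}
\end{equation}
which is stable under $a^{\otimes k}$.

Every irreducible finite-dimensional module can be made into a fused module. Indeed it is a subquotient of a tensor product of modules $\Lambda^k_z$ \cite[Section 12.2]{CP}. The classes of the $\Lambda^k_z$ generate the Grothendieck ring \cite{FR99} and are fixed by $\sigma$, so every irreducible module is isomorphic to its twist by $\sigma$.

Let $X,Y$ be fused modules with numbers $u_i$, $v_j$. By the coproduct formulas,
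\begin{gather}
r_{XY}(x)=\prod_{i,j}\frac{\rho(x^Nu_i/v_j)}{1-q^2x^Nu_i/v_j}\;\bar R_{XY}(x)\,,\label{RXY}\\
r_{XY}(x)\,r_{YX}(x^{-1})=\cU_{XY}(x)\equiv\prod_{i,j}\cU(x^Nu_i/v_j)\,,\label{unit}
\end{gather}
where $\bar R_{XY}(x)$ is induced by a product of matrices (\ref{Rbar}), and is therefore a polynomial in $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The elliptic algebra in highest weight modules}

Throughout this section $|s|<1$ and $|s_*|<1$.

\subsection{The twist}

We shall use the following \emph{uniqueness principle}. Let $\theta$ be an automorphism of an algebra with $\theta^N=1$, let $\gamma(x)$ be a power series, and let $G_0$ be invertible with $G_0=\theta(G_0)\gamma(0)$. Then
\[
G(x)=\theta\big(G(sx)\big)\,\gamma(x)
\]
has exactly one solution $\sum_lG_lx^l$ with constant term $G_0$. Indeed the equation expresses $(1-s^l\theta)(G_lG_0^{-1})$ through lower coefficients, and $1-s^l\theta$ is invertible. We apply this in tensor powers of $U$, enlarged by the exponentials of bilinear expressions in the $\epsilon_i$. The symbol $\sigma_i$ denotes $\sigma$ acting on the $i$-th factor.

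Since $1-\sigma$ is invertible on the span of the $\epsilon_i$, we may set $\Omega=q^{-\sum_i(1-\sigma)^{-1}\epsilon_i\otimes\epsilon_i}$. Then $\Omega=\sigma_1(\Omega)\,r(0)$. By weight conservation, $\Omega_{12}\Omega_{13}$ commutes with $r_{23}$, and $\Omega_{13}\Omega_{23}$ commutes with $r_{12}$. The twist $F(x)=F(x;s)$ is defined by
\begin{equation}
F(x)=\sigma_1\big(F(sx)\big)\,r(x)\,,\qquad F(0)=\Omega\,.
\label{F}
\end{equation}
By uniqueness it is fixed by $\sigma\otimes\sigma$.

\begin{lemm}\label{lemcoc}
Consider three spaces as in (\ref{YBE}), and let $s=\kappa_2^2s'$ with $|s|,|s'|<1$. Define $H$ and $K$ by
\begin{align*}
H(x,y)&=\sigma_3^{-1}\big(H(x,s'y)\big)\,r_{13}(\kappa_2^{-1}xy)\,r_{23}(y)\,,& H(x,0)&=\Omega_{13}\Omega_{23}\,,\\
K(x,y)&=\sigma_1\big(K(sx,y)\big)\,r_{13}(\kappa_2xy)\,r_{12}(x)\,,& K(0,y)&=\Omega_{12}\Omega_{13}\,.
\end{align*}
Define $\widetilde H$ like $H$, with $r_{23}(y)\,r_{13}(\kappa_2xy)$ as the last two factors. Then
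\begin{gather}
r_{12}(x)\,H(x,y)\,r_{12}(x)^{-1}=\widetilde H(x,y)=\sigma_1\big(H(sx,y)\big)\,r_{13}(\kappa_2xy)\,,\label{slide}\\
F_{12}(x;s)\,H(x,y)=F_{23}(y;s')\,K(x,y)\,.\label{coc}
\end{gather}
\end{lemm}

\debproof The three members of (\ref{slide}) agree at $y=0$. The left one solves the equation of $\widetilde H$ by (\ref{YBE}). So does the right one, because $\sigma_3^{-1}r_{13}(\kappa_2s'xy)=\sigma_1r_{13}(\kappa_2^{-1}sxy)$. This proves (\ref{slide}).

Next, $\Omega_{12}^{-1}F_{23}(y;s')\,\Omega_{12}\Omega_{13}$ solves the equation of $H(0,y)$, since $\sigma_3^{-1}(\Omega_{13})\,r_{13}(0)=\Omega_{13}$ and $\Omega_{12}\Omega_{13}$ commutes with $r_{23}$. It has the right constant term, so the two sides of (\ref{coc}) agree at $x=0$. The right side solves the equation of $K$. By (\ref{F}) and (\ref{slide}), the left side solves it too.
\finproof

Call \emph{auxiliary module} a subquotient of a tensor product of modules $V_z$ and $V_z^*$. On a pair of spaces $V$ or $V^*$, the matrices $r(x)^{\pm1}$ are obtained from $r_{VV}(q^{2j}x)^{\pm1}$ by transpositions. They are therefore regular unless $x^N\in q^{2\ZZ}$. On auxiliary modules the product
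\begin{equation}
F(x)=\Big(\cdots G_2(x)\,G_1(x)\,G_0(x)\Big)\,\Omega\,,\qquad G_l(x)=\sigma_1^l\big(\sigma_1(\Omega)\,r(s^lx)\,\Omega^{-1}\big)=1+O(s^lx)\,,
\label{prod}
\end{equation}
converges to a meromorphic function of $x\in\CC$. It is regular and invertible wherever its factors are.

We often absorb the spectral parameters into the modules, writing $F_{X_zY_w}$ for $F_{XY}(z/w)$. Set
\begin{equation}
J_{XY}=F_{YX}\,r_{YX}^{-1}\,,\qquad R_{XY}=F_{XY}\,J_{XY}^{-1}=J_{YX}\,r_{XY}\,J_{XY}^{-1}\,.
\end{equation}
Thus $J$ involves only the factors $l\ge1$ of (\ref{prod}). These operators are natural, in the sense that they commute with module morphisms in each argument. They equal 1 when an argument is the trivial module.

At level zero, (\ref{coc}) reads $F_{ZY}F_{Z\otimes Y,X}=F_{YX}F_{Z,Y\otimes X}$. Multiplying on the right by the inverse of $r_{YX}r_{ZX}r_{ZY}=r_{ZY}r_{ZX}r_{YX}$ and using naturality, we find
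\begin{equation}
J_{YZ}\,J_{X,Y\otimes Z}=J_{XY}\,J_{X\otimes Y,Z}\equiv J_{XYZ}\,.
\end{equation}
By iteration we obtain operators $J_{X_1\dots X_k}$ which do not depend on the bracketing. Bracketing first two neighbours $X,Y$ gives
\begin{equation}
R_{XY}\,J_{\dots XY\dots}=J_{\dots YX\dots}\,r_{XY}\,.
\label{braid}
\end{equation}
Two applications of (\ref{braid}) to $J_{XYZ}$ give
\begin{equation}
R_{XZ}\,R_{YZ}\,J_{XY}=J_{XY}\,R_{X\otimes Y,Z}\,.
\label{hex}
\end{equation}
Finally, let $X,Y$ be fused. By (\ref{F}), multiplying the parameter of $X$ by $s$ and conjugating by $a$ on $X$ turns $F_{XY}$ into $F_{XY}r_{XY}^{-1}$, and $J_{XY}$ into $J_{XY}r_{YX}$. Hence, by (\ref{unit}),
\begin{equation}
a_X\,R_{XY}(sx)\,a_X^{-1}=\cU_{XY}(x)^{-1}R_{XY}(x)\,.
\label{quasi}
\end{equation}

\begin{lemm}\label{lembel}
If $q^2\notin p^\ZZ$, then $R_{VV}(x)=\widehat R(x)$.
\end{lemm}

\debproof Let ${\cal S}'(x)=R_{VV}(x)/\psi(x^N)$ and ${\sf R}(x)=\bar R(x)/(1-q^2x^N)$. One has ${\sf R}_{21}(x)^{-1}={\sf R}_{12}(x^{-1})$. By (\ref{prod}), ${\cal S}'$ is then a convergent product of constant matrices and of conjugates of the ${\sf R}(s^lx)$, $l\in\ZZ$, each occurring once. Its poles are thus at most simple, and lie among the zeros of $\vartheta_0(\xi+\zeta)$. Since ${\sf R}(1)$ is the permutation $P$, we have ${\cal S}'(1)=P={\cal S}(1)$.

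The matrix ${\cal S}'$ commutes with $g\otimes g$ and $a\otimes a$, so it is a combination of the $I_\alpha\otimes I_\alpha^{-1}$. From (\ref{Rbar}), (\ref{quasi}) and $\psi(pu)=q^{2/N-2}\psi(u)/\cU(u)$ we get
\[
{\cal S}'(\omega x)=g_1^{-1}{\cal S}'(x)\,g_1\,,\qquad {\cal S}'(sx)=q^{2-2/N}a_1^{-1}{\cal S}'(x)\,a_1\,.
\]
The matrix ${\cal S}$ obeys the same relations, because $\xi\to\xi+1$ and $\xi\to\xi+\tau$ multiply its $\alpha$-th coefficient by $\omega^{\alpha_1}$ and $q^{2-2/N}\omega^{-\alpha_2}$ respectively. The ratio of the $\alpha$-th coefficients of ${\cal S}'$ and ${\cal S}$ is therefore an elliptic function of $\xi$ with at most one simple pole. It is constant, and equals 1 at $\xi=0$.
\finproof

For $q^2\in p^\ZZ$ we take $R_{VV}$ as the definition of $\widehat R$.

\subsection{A normal ordering formula}

Let $M$ be a highest weight module of level $c$ and $X$ an auxiliary module. The trigonometric Lax matrices are
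\begin{equation}
C_X(z)=r_{XM}(z)\,,\qquad B_X(z)=r_{MX}(\kappa/z)\,.
\end{equation}
The first is a power series in $z$ made of creation operators, the second a power series in $z^{-1}$ made of annihilation operators. We define
\begin{equation}
L_X(z)=\bC_X(z)\,\bA_X(z)\,,\qquad \bC_X(z)=F_{XM}(z)\,,\qquad \bA_X(z)=B_X(z)\,F^*_{MX}(\kappa/z)^{-1}\,.
\end{equation}
This product is normal ordered, so its matrix elements are Laurent polynomials in $z$. The operators $\bC_X$, $\bA_X$, $L_X$ are natural in $X$ and equal 1 for the trivial module.

\begin{thm}\label{thmwick}
As formal series in $w/z$,
\begin{equation}
L_X(z)\,L_Y(w)=J_{X_zY_w}\;L_{X_z\otimes Y_w}\;(J^*_{X_zY_w})^{-1}\,.
\label{wick}
\end{equation}
The matrix elements of this product continue meromorphically, and $R_{XY}L_XL_Y=L_YL_XR^*_{XY}$. In particular $L(z)\equiv L_V(z)$ satisfies (\ref{RLL}).
\end{thm}

\debproof We apply Lemma \ref{lemcoc} to three orderings of the spaces:
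\[
\begin{array}{llll}
(X,Y,M): & (x,y)=(z/w,\,w), & \kappa_2=1, & \mbox{both steps equal to } s;\\
(M,X,Y): & (x,y)=(\kappa/z,\,z/w), & \kappa_2=1, & \mbox{both steps equal to } s_*;\\
(X,M,Y): & (x,y)=(z,\,\kappa/w), & \kappa_2=\kappa, & \mbox{steps } s \mbox{ and } s'=s_*.
\end{array}
\]
Let $K_0$ be the series $K$ of the first ordering, and $H_0$ the series $H$ of the third. The series $\widetilde H$ of the second ordering has the same definition as $H_0$. By (\ref{YBE}) and uniqueness, the series $K$ of the third ordering is $B_Y^{-1}K_0B_Y$. Using $B_{X\otimes Y}=B_YB_X$ and the first equality of (\ref{slide}), the three identities (\ref{coc}) become
\[
F_{XY}\,\bC_{X\otimes Y}=\bC_Y\,K_0\,,\qquad \bA_X\,F^*_{XY}=H_0B_Y^{-1}\,\bA_{X\otimes Y}\,,\qquad \bA_Y\,\bC_X\,H_0B_Y^{-1}=K_0\,.
\]
Therefore
\begin{equation}
L_YL_XF^*_{XY}=\bC_Y\,\bA_Y\bC_XH_0B_Y^{-1}\,\bA_{X\otimes Y}=\bC_YK_0\,\bA_{X\otimes Y}=F_{XY}\,L_{X\otimes Y}\,.
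\label{wickF}
\end{equation}
These products are well defined. In a matrix element the outer creation and annihilation factors contribute finitely many terms, and all other factors are power series in $z$ and $w^{-1}$. Exchanging $X$ with $Y$ and using $r_{YX}L_{Y\otimes X}=L_{X\otimes Y}r_{YX}$ gives (\ref{wick}). The remaining statements follow from the definition of $R_{XY}$ and from Lemma \ref{lembel}.
\finproof

By iteration,
\begin{equation}
L_{X_1}\cdots L_{X_k}=J_{X_1\dots X_k}\,L_{X_1\otimes\dots\otimes X_k}\,(J^*_{X_1\dots X_k})^{-1}\,.
\label{wickk}
\end{equation}
A product of elliptic Lax matrices will always mean this meromorphic function. By (\ref{braid}), the $RLL$ relation may be applied to any two neighbouring factors.

\subsection{Twisted traces for fused modules}

We now impose (\ref{surf}). A point of this surface is called \emph{non-resonant} for the fused module $X$ if
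\begin{equation}
p^l\,u_i/u_j\notin q^{2\ZZ}\quad\mbox{and}\quad p_*^l\,u_i/u_j\notin q^{2\ZZ}\qquad\mbox{for all $i,j$ and all $l\ge1$}\,.
\label{nonres}
\end{equation}
For fixed $q$ this excludes countably many points. Put $y=s_*^nz=q^2s^mz$ and
\begin{equation}
\ev_X=\langle1|\,(J_{X_{q^{-2}y}X_y^*})^{-1}\,,\qquad \co_X=J^*_{X_yX_y^*}\,|1\rangle\,.
\end{equation}
These do not depend on $y$. With $a$ acting on $X$ only, we define
\begin{equation}
t_X(z)=\ev_X\;a^{-m}\,L_X(z)\,L_{X^*}(y)\,a^n\;\co_X\,.
\label{tX}
\end{equation}
At a non-resonant point all the operators $J$, $J^*$ entering (\ref{tX}) are regular and invertible, by (\ref{prod}).

\begin{lemm}\label{lemexch}
Let $\Phi_{XY}(x)=\prod_{i,j}\Phi(x^Nu_i/v_j)$. At a point non-resonant for $X$ and $Y$, and for generic $z/w$,
\begin{align}
t_X(z)\,L_Y(w)&=\Phi_{XY}(z/w)\,L_Y(w)\,t_X(z)\,,\label{tL}\\
t_X(z)\,t_Y(w)&=\Phi_{XY}(z/w)\,t_{Y_w\otimes X_z}(1)\,.\label{tt}
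\end{align}
\end{lemm}

\debproof Let $x=z/w$. The $RLL$ relation gives
\[
R_{XY}(x)\,R_{X^*Y}(y/w)\,L_X(z)L_{X^*}(y)\,L_Y(w)=L_Y(w)\,L_X(z)L_{X^*}(y)\,R^*_{XY}(x)\,R^*_{X^*Y}(y/w)\,.
\]
We multiply by $\ev_X\,a^{-m}$ on the left and by $a^n\co_X$ on the right. By (\ref{quasi}),
\[
a^{-m}R_{XY}(x)=\prod_{d=0}^{m-1}\cU_{XY}(s^dx)\;R_{XY}(q^{-2}y/w)\,a^{-m},\qquad
R^*_{XY}(x)\,a^n=\prod_{d=0}^{n-1}\cU_{XY}(s_*^dx)\;a^nR^*_{XY}(y/w)\,.
\]
By (\ref{hex}) and naturality with respect to (\ref{cupcap}), the remaining pairs of $R$-matrices fix $\ev_X$ and $\co_X$ respectively. The factors with $d=0$ cancel, which proves (\ref{tL}). The same proof applies inside a longer product.

Now absorb $z,w$ into $X,Y$. We have $(Y\otimes X)^*=X^*\otimes Y^*$, and the morphisms (\ref{cupcap}) of $Y\otimes X$ are those of $X$ nested inside those of $Y$. Compute $J_{YXX^*Y^*}$ in two ways: with the bracketing $(YX)(X^*Y^*)$, and by bracketing $XX^*$ first and using naturality. This gives
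\begin{equation}
(J^*_{YX}\otimes J^*_{X^*Y^*})\,\co_{Y\otimes X}=\co_X\,\co_Y\,,\qquad \ev_{Y\otimes X}=\ev_Y\,\ev_X\,(J_{YX}\otimes J_{X^*Y^*})\,.
\label{nest}
\end{equation}
The operators $J_{YX}$, $J^*_{YX}$ depend only on $z/w$ and commute with $a\otimes a$. Hence (\ref{wickk}) yields
\[
t_{Y_w\otimes X_z}(1)=\ev_Y\;a^{-m}L_Y(w)\;t_X(z)\;L_{Y^*}(s_*^nw)\,a^n\;\co_Y\,.
\]
Moving $t_X(z)$ to the left with (\ref{tL}) gives (\ref{tt}).
\finproof

\begin{lemm}\label{lemid}
At a point non-resonant for $\Lambda^k$, the operator $t^{(k)}(z)$ of (\ref{tk}) is well defined on $M$ and is a non-zero constant multiple of $t_{\Lambda^k}(z)$.
\end{lemm}

\debproof On $\End V$, the operators $J$ and $J^*$ commute with the conjugations by $g$ and by $a$, whose common fixed vectors are the scalars. So $|1\rangle$ and $\langle1|$ are eigenvectors of these operators. Apply (\ref{wick}) and naturality to $|1\rangle:\CC\to V_y\otimes V_y^*$ and to the evaluation $V_y^*\otimes V_y\to\CC$. It follows that $L_{V^*}(y)^t$ is, up to a non-zero constant, the inverse of $L(y)$. Also $\ev_V\propto\langle1|$ and $\co_V\propto|1\rangle$.

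Let $W$ be the tensor product in (\ref{ext}), and let $J_W$, $J_{W^*}$ be the $k$-fold operators $J$ of $W$ and $W^*$. Define matrices $\Xi_W$ and $Q_W$ on $W$ by
\[
\Xi_W=a^{-m}L_W(z)L_{W^*}(y)\,a^n\co_W\,,\qquad \ev_W(Z)=\Tr(ZQ_W)\,.
\]
By (\ref{nest}), $Q_W\propto J_{W^*}^tJ_W$, and the matrix which multiplies $A_k$ in (\ref{tk}) is proportional to $J_W\,\Xi_W\,J^t_{W^*}\propto J_W\,\Xi_WQ_W\,J_W^{-1}$.

The matrices $\Xi_W$ and $Q_W$ are built from the identity by left and right multiplications by elements of the image of $U$ and by powers of $a$. They thus preserve $\Lambda^k$, where they restrict to $\Xi_{\Lambda^k}$ and $Q_{\Lambda^k}$. Since $t_{\Lambda^k}=\Tr(\Xi_{\Lambda^k}Q_{\Lambda^k})$, it remains to see that $J_W\Lambda^k$ is the image of $A_k$.

By (\ref{braid}), $J_W\Lambda^k=\bigcap_i\ker\widehat R_{i,i+1}(q^{2/N})$. It is known that $\widehat R(q^{2/N})(1-P)=0$, see \cite{RT} and \cite[Lemma 5.1]{FIR}. The kernel of $\widehat R(q^{2/N})$ has the same dimension as that of $\bar R(q^{2/N})$, namely $N(N-1)/2$. It therefore consists exactly of the antisymmetric tensors.
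\finproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Realization of the $\cW_{q,p}$ algebras}

From now on $s$ is any non-zero complex number satisfying (\ref{surf}), with $s_*=\kappa^{-2}s$. If $m\ne n$, such an $s$ exists for every level $c$.

\subsection{The currents and their fusion}

We let $\End X\otimes\End X$ act on matrices with operator entries by $(b\otimes b')\triangleright Z=b\,Z\,b'$. For a fused module $X$, define recursively
\begin{equation}
\begin{aligned}
{\cal C}_1&=a^{-1}C_X(s^{m-1}z)\,,&\qquad {\cal C}_{d+1}&=\big(\bar R_{XX}(s^d)\triangleright{\cal C}_d\big)\;a^{-1}C_X(s^{m-1-d}z)\,,\\
{\cal B}_1&=B_X(s_*^{n-1}z)\,a\,,&\qquad {\cal B}_{d+1}&=B_X(s_*^{n-1-d}z)\,a\;\big(\bar R_{XX}(s_*^{-d})\triangleright{\cal B}_d\big)\,,
\end{aligned}
\label{rec}
\end{equation}
and set
\begin{equation}
T_X(z)=\Tr_X\big[\,{\cal C}_m\,{\cal B}_n\,\big]\,.
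\label{T}
\end{equation}
This expression is normal ordered, so each of its modes is an operator on $M$. We write $T_{X_z\otimes Y_w}$ for $T_{X_z\otimes Y_w}(1)$. Its matrix elements are Laurent polynomials in $z$ and $w$.

Let $\eta$ run over the list $p,\dots,p^{m-1},p_*^{-1},\dots,p_*^{-(n-1)}$, and put
\begin{equation}
\varpi(u)=\prod_\eta(1-q^2\eta u)(1-q^2\eta/u)\,,\qquad \varphi_0(u)=\prod_\eta\frac{\rho(u/\eta)}{\rho(\eta u)}\,,\qquad \varphi=\varpi\,\varphi_0\,.
\end{equation}
We regard $\varphi_{XY}(x)=\prod_{i,j}\varphi(x^Nv_j/u_i)$ as a Laurent series in $x$.

\begin{thm}\label{thmmain}
Let $m,n\ge1$ and $s_*^n=q^2s^m$. Let $M$ be any highest weight module of $\uq$ of level $c$, and let $X,Y$ be fused modules.\\
1) If $X'\subset X$ is a submodule stable under $a$, then $T_X=T_{X'}+T_{X/X'}$, where $X'$ and $X/X'$ inherit the numbers $u_i$ of $X$.\\
2) As formal series in $z$ and $w$,
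\begin{equation}
\varphi_{XY}(w/z)\,T_X(z)\,T_Y(w)=T_{X_z\otimes Y_w}=\varphi_{YX}(z/w)\,T_Y(w)\,T_X(z)\,.
\label{fusion}
\end{equation}
3) If $|p|<1$, then, after meromorphic continuation of the matrix elements,
\begin{equation}
T_X(z)\,L(w)=\prod_i\Phi(u_iz^N/w^N)\;L(w)\,T_X(z)\,.
\label{TL}
\end{equation}
4) If $|p|<1$ and $p^l,p_*^l\notin q^{2\ZZ}$ for all $l\ge1$, the generator $t^{(k)}(z)$ acts on $M$ as a non-zero constant multiple of $T_{\Lambda^k}(z)$.
\end{thm}

The essential step is the cancellation of the infinite products in (\ref{tX}).

\begin{lemm}\label{lemfin}
At a non-resonant point with $|p|<1$ one has $t_X(z)=\nu_X\,T_X(z)$, with the finite non-zero constant
\[
\nu_X=\prod_{i,j}\nu(u_i/u_j)\,,\qquad \nu(u)=\prod_{d=1}^{m-1}\frac{\rho(p^du)}{1-q^2p^du}\ \prod_{d=1}^{n-1}\frac1{\rho(p_*^du)\,(1-q^2p_*^{-d}/u)}\,.
\]
\end{lemm}

\debproof Let $Y=X^*_y$, and let $a$ act on $X$ only. For a variable $w$ put
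\[
\Gamma^+(w)=F_{YX_w}\,\bC_{Y\otimes X_w}\,,\qquad \Gamma^-(w)=\bA_{Y\otimes X_w}\,(F^*_{YX_w})^{-1}\,.
\]
By (\ref{wickF}), $L_X(z)L_{X^*}(y)=\Gamma^+(z)\Gamma^-(z)$. Naturality gives
\begin{equation}
\Gamma^+(w)=J_{X_wY}\,\bC_{X_w\otimes Y}\;r_{YX_w}\,,\qquad \Gamma^-(w)=r_{YX_w}^{-1}\;\bA_{X_w\otimes Y}\,(J^*_{X_wY})^{-1}\,.
\label{G1}
\end{equation}
We claim that also
\begin{equation}
\begin{aligned}
a^{-1}\,\Gamma^+(w/s)&=J_{X_wY}\,\bC_{X_w\otimes Y}\;a^{-1}C_X(w/s)\,,\\
\Gamma^-(w/s_*)\,a&=B_X(w/s_*)\,a\;\bA_{X_w\otimes Y}\,(J^*_{X_wY})^{-1}\,.
\end{aligned}
\label{G2}
\end{equation}
By (\ref{F}), $a^{-1}F_{YX_{w/s}}\,a=J_{X_wY}$, and likewise for $s_*$. The first line of (\ref{G2}) is then the second equality of (\ref{slide}) for the spaces $(X,Y,M)$.

For the second line, let $\flat$ denote the operation which applies $\sigma^{-1}$ to the auxiliary spaces and divides their parameters by $s_*$. Equation (\ref{F}) gives $\bA_Z^\flat=B_Z^\flat\,\bA_Z$ for every $Z$. Hence $a^{-1}\bA_{Y\otimes X_{w/s_*}}a$ and $B_{X_w}^\flat\bA_{X_w\otimes Y}$ both solve
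\[
G^\flat=B_{X_w}^{\flat\flat}\,B_Y^\flat\;G\,.
\]
They have the same constant term $\bA_X(\infty)^\flat\,\bA_Y(\infty)$. The uniqueness principle, applied to $G^{-1}$, shows that they coincide. This proves (\ref{G2}).

Now define matrices ${\cal C}'_d$ and ${\cal B}'_d$ on $X$ by
\[
\Tr({\cal C}'_d\,Z)=\ev_X\,a^{-d}\,\Gamma^+(s^{m-d}z)\,Z\quad(Z\in\End X)\,,\qquad {\cal B}'_d=\Gamma^-(s_*^{n-d}z)\,a^d\,\co_X\,.
\]
They are regular for $d\ge1$ by (\ref{nonres}), and $t_X(z)=\Tr({\cal C}'_m{\cal B}'_n)$.

In the first line of (\ref{G2}) take $w=s^mz=q^{-2}y$. Then $\langle1|$ is a morphism to the trivial module, so $\langle1|\,\bC_{X_w\otimes Y}=\langle1|$. In the second line take $w=y$, so that $\bA_{X_w\otimes Y}|1\rangle=|1\rangle$. The infinite products disappear, and we find ${\cal C}'_1={\cal C}_1$ and ${\cal B}'_1={\cal B}_1$.

For the next steps, combine (\ref{G1}) with (\ref{G2}):
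\[
a^{-1}\Gamma^+(w/s)=\Gamma^+(w)\,r_{YX_w}^{-1}\,a^{-1}C_X(w/s)\,,\qquad \Gamma^-(w/s_*)\,a=B_X(w/s_*)\,a\;r_{YX_w}\,\Gamma^-(w)\,.
\]
We evaluate $r_{YX_w}^{\mp1}$ on $\End X$ by means of $(S\otimes1)r=r^{-1}$ and $X^{**}=X_{q^{-2}}$. For $w=s^{m-d}z$ one has $y/w=q^2s^d$, and
\[
r_{YX_w}^{-1}Z=\sum b'Zb\,,\qquad\mbox{where}\quad \sum b\otimes b'=r_{XX}(s^d)\,.
\]
Under the trace this replaces ${\cal C}'_d$ by $r_{XX}(s^d)\triangleright{\cal C}'_d$. For $w=s_*^{n-d}z$ one has $y/w=s_*^d$, and $r_{YX_w}Z=r_{21}(s_*^d)^{-1}\triangleright Z$, where $r_{21}$ is $r_{XX}$ with its two factors exchanged.

Thus ${\cal C}'_d$ and ${\cal B}'_d$ obey (\ref{rec}) with the substitutions
\begin{equation}
\bar R_{XX}(s^d)\to r_{XX}(s^d)\,,\qquad \bar R_{XX}(s_*^{-d})\to r_{21}(s_*^d)^{-1}=\cU_{XX}(s_*^{-d})^{-1}\,r_{XX}(s_*^{-d})\,.
\label{subst}
\end{equation}
By (\ref{RXY}), these substitutions produce the scalar $\nu_X$.
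\finproof

\noindent\textbf{Proof of Theorem \ref{thmmain}:} All the matrices in (\ref{rec}) are block triangular with respect to $X'\subset X$, and their diagonal blocks are those of $X'$ and $X/X'$. This gives 1). Statement 4) follows from Lemmas \ref{lemid} and \ref{lemfin}. For the rest we may take $M=M_\lambda$, since all the operators pass to quotients. We fix $q,\lambda,X,Y$ and let $(s,\kappa)$ vary on the curve (\ref{surf}).

Consider first a point with $|p|<1$ which is non-resonant for $X$ and $Y$. From $\cU(u)=\rho(u)\rho(1/u)$ one gets
\begin{equation}
\varphi(u)\,\Phi(u^{-1})\,\nu(u)\,\nu(u^{-1})=1\,.
\label{scal}
\end{equation}
So (\ref{tt}) and Lemma \ref{lemfin} give $\varphi_{XY}(w/z)T_X(z)T_Y(w)=T_{Y_w\otimes X_z}$ as meromorphic functions. Theorem \ref{thmwick}, applied to $X\otimes X^*_{s_*^n}$ and $Y\otimes Y^*_{s_*^n}$, shows that the expansion of the left side at $w/z=0$ is the formal product of the currents. The identity therefore holds for formal series.

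Identify $M_\lambda$ with $U^-$. In any matrix element of this identity, each coefficient is a Laurent polynomial in $s$ and $\kappa$. On each irreducible component of the curve, $s$ takes all non-zero values. Each component thus contains infinitely many of the points just treated, and the identity holds on the whole curve.

For generic $z/w$, $\bar R_{XY}(z/w)$ is an isomorphism $X_z\otimes Y_w\to Y_w\otimes X_z$ commuting with $a$. Hence $T_{X_z\otimes Y_w}=T_{Y_w\otimes X_z}$, and 2) follows.

At non-resonant points, 3) is (\ref{tL}). Let $s_0$ be a resonant value with $|s_0|<1$, and use $s$ as a local coordinate on the curve. Apply (\ref{wick}) to $X\otimes X^*_{s_*^n}$ and $V$. Up to a monomial, a matrix element of $T_X(z)L(w)$ then has the form $(s-s_0)^{-e}\,G(s,w/z)$, where $G$ is meromorphic and is holomorphic near $(s_0,0)$. The pole can only come from $\nu_X$ and from the numerical vectors in (\ref{tX}), which do not depend on $w/z$. The modes of $T_X$ and of $L$ are regular at $s_0$, so we may take $e=0$. The formal product at $s_0$ thus converges to the meromorphic function $G(s_0,w/z)$. The same holds for $L(w)T_X(z)$, and (\ref{TL}) passes to the limit.
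\finproof

By (\ref{scal}), ${\cal Y}(u)=\varphi(u^{-1})/\varphi(u)$. The currents $T_{\Lambda^k}$ therefore satisfy (\ref{old2}) on the whole surface, and (\ref{old1}) when $|p|<1$. Relation (\ref{fusion}) also fixes the terms which (\ref{old2}) leaves undetermined. We spell this out for spin one, with $\delta(u)=\sum_{l\in\ZZ}u^l$.

\begin{coro}
Let $u=w^N/z^N$, and suppose that the zeros $\gamma$ of $\varpi$ are simple. Then
\begin{equation}
\varphi_0(u)\,T_V(z)\,T_V(w)-\varphi_0(u^{-1})\,T_V(w)\,T_V(z)=-\sum_\gamma\frac{\delta(u/\gamma)}{\gamma\,\varpi'(\gamma)}\;T_{V_z\otimes V_w}\,.
\end{equation}
\end{coro}

\debproof By (\ref{fusion}), both terms on the left are $T_{V_z\otimes V_w}/\varpi(u)$, with $1/\varpi$ expanded at $u=0$ and at $u=\infty$ respectively. Decompose $1/\varpi$ into simple fractions.
\finproof

\noindent\textbf{Remarks:}\\
1) Statements 1) and 2) together decompose products of currents. For instance, at $w=q^{-2/N}z$ the field $T_{V_z\otimes V_w}$ is the sum of the currents of the exterior square and of the symmetric square.

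\medskip

\noindent 2) Take $N=2$ and $(m,n)=(2,1)$. Let ${\sf a}=1-q^2p$, ${\sf b}=q(1-p)$ and ${\sf c}=(1-q^2)s$ be the entries of $\bar R(s)$. Only the constant terms of $C$ and $B$ contribute to the diagonal matrix element of $|\lambda\rangle$, and (\ref{T}) gives
\[
\langle\lambda|\,T_{V_z\otimes V_w}\,|\lambda\rangle=-{\sf abc}\,\Big({\sf a}\,(q^{4\lambda_1}+q^{-4\lambda_1})+2{\sf c}\Big)\Big(\frac zw+\frac wz\Big)\,.
\]
Division by $\varphi(w^2/z^2)$ yields the two-point function of $T_V$. For the basic module of level one, $s=q^{-3}$ and $\lambda_1=-1/4$, and the result is not zero. The vertex representation of \cite{FJ} thus provides a non-trivial $q$-boson realization.

\subsection{Independence of the currents}

Theorem \ref{thmmain} would be empty if the currents vanished. The next result excludes this.

\begin{thm}\label{thmind}
Assume $\gcd(m,n,N)=1$ and fix $q$. Let $X_1,\dots,X_l$ be fused modules which are irreducible and pairwise non-isomorphic over $U$. For all but finitely many solutions $(s,s_*)$ of (\ref{surf}), no non-trivial linear combination of the $T_{X_i}(z)$ vanishes on all the Verma modules of level $c$.
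\end{thm}

\debproof Write $\Theta_\beta=\sum_j{\sf e}_j\otimes{\sf f}_j$, where the ${\sf e}_j$ and the ${\sf f}_j$ are bases of $U^+_\beta$ and $U^-_{-\beta}$. Put $D_\lambda=q^{-\sum_i\lambda_i\epsilon_i}$. On $|\lambda\rangle$ every $B_X$ acts as $D_\lambda$. The coefficients of $T_X(z)|\lambda\rangle$ in the basis ${\sf f}_j|\lambda\rangle$ are therefore Laurent polynomials in $s,s_*$, with no other dependence on the level. By (\ref{subst}), those of $\nu_XT_X(z)|\lambda\rangle$ are holomorphic at $s=s_*=0$.

Every component of the curve (\ref{surf}) accumulates at this point. It thus suffices to prove independence at $s=s_*=0$. Indeed some $l\times l$ minor of coefficients is then non-zero on every component, and so has finitely many zeros.

At $s=s_*=0$ all the matrices $C_X$ but the last reduce to their constant terms. The operations $\triangleright$ become multiplications by nowhere vanishing functions of the weight, independent of $X$ and $\lambda$. Collecting them into $G$ and $G'$, the coefficient of $z^{|\beta|}{\sf f}_j|\lambda\rangle$ is
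\[
\Tr_X\Big[G\,(a^{-1}D_{\lambda-\beta})^{m-1}a^{-1}\,{\sf e}_j\,D_\lambda\,(D_\lambda a)^n\,G'\Big]\,.
\]
Up to a non-zero factor independent of $X$, this equals
\begin{equation}
\Tr_X\big[{\sf e}_j\,D_{\lambda'}\,G_\beta\,a^{n-m}\big]\,,\qquad D_{\lambda'}=\prod_{i=0}^{m-1}\sigma^i(D_\lambda)\,\prod_{i=0}^{n-1}\sigma^i(D_\lambda)\,,
\label{lead}
\end{equation}
where $G_\beta$ is again a nowhere vanishing function of the weight, independent of $X$ and $\lambda$.

The linear map $\lambda\mapsto\lambda'$ has eigenvalues $(2-\omega^{km}-\omega^{kn})/(1-\omega^k)$, $0<k<N$. One of them vanishes only if $\omega^{km}=\omega^{kn}=1$, which the hypothesis excludes. So the $D_{\lambda'}G_\beta$ span all functions on the finite set of weights of $\bigoplus_iX_i$. A linear relation with coefficients $c_i$ then implies
\[
\sum_ic_i\Tr_{X_i}(b\,a^{n-m})=0
\]
for all $b$ in the Borel subalgebra generated by the $e_i$ and $k_i^{\pm1}$.

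This subalgebra has the same image as $U$ in any finite-dimensional module. We recall the argument (compare \cite{HJ}). It contains the Drinfeld generators $x^\pm_{i,k}$ with $k\ge1$ \cite{Beck}, and $[h_{i,1},x^\pm_{i,k}]=\pm(q+q^{-1})x^\pm_{i,k+1}$. For fixed $i$ and sign, ${\rm ad}\,h_{i,1}$ is thus surjective, hence bijective, on the finite-dimensional span of the images of the $x^\pm_{i,k}$, $k\in\ZZ$. The subspace spanned by those with $k\ge1$ is stable under this map, hence under its inverse, so it is the whole span.

By the density theorem, $b$ therefore runs over all of $\bigoplus_i\End X_i$. Since $a$ is invertible, all the $c_i$ vanish.
\finproof

For negative $m$ the situation is quite different.

\begin{thm}\label{thmzero}
Let $m\le-1$ and $n\ge1$. Assume (\ref{surf}), $|p|,|p_*|<1$, and $p^l,p_*^l\notin q^{2\ZZ}$ for all $l\ge1$. Then $L(z)\,a^nL(s_*^nz)^{-1}$ is well defined on every highest weight module, and $t^{(1)}(z)=0$.
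\end{thm}

\debproof Let $Y=V_y^*$ with $y=s_*^nz=q^2s^mz$. As in Lemma \ref{lemid}, $L(y)^{-1}\propto L_{V^*}(y)^t$, so
\[
t^{(1)}(z)\propto\langle1|\,a^{-m}J_{V_zY}\,L_{V_z\otimes Y}\,(J^*_{V_zY})^{-1}a^n\,|1\rangle\,.
\]
Here $J^*_{V_zY}$ is regular and invertible, because $n\ge1$. On $V^*\otimes V$, equation (\ref{F}) gives
\[
a^{-m}J_{V_zY}\,a^m=\sigma_1^{m+1}F(q^2s^{m+1})=\sigma_1F(q^2s)\;r(q^2)\prod_{d=1}^{-m-1}\sigma_1^{-d}\,r(q^2s^{-d})\,,
\]
with $d$ increasing to the right. The factor $r(q^2)$ acts on $\End V$ as a finite multiple of $Z\mapsto\bar R(q^{-2})\triangleright Z$, and the other factors are regular by hypothesis. The covector $\langle1|$ is an eigenvector of the first factor. It is annihilated by the second, since (\ref{Rbar}) gives
\[
\Tr\big(\bar R(q^{-2})\triangleright Z\big)=\Big(1-q^{2-2N}+(1-q^2)\sum_{l=1}^{N-1}q^{-2l}\Big)\Tr Z=0\,.
\]
\finproof

The surfaces $\Sigma_{N,r}$ of \cite{AFRS} therefore behave in two ways, which the formal exchange relations do not distinguish. For $r\ge0$ the generators are realized on highest weight modules and are generically non-zero, while for $r\le-2$ the spin one generator generically vanishes there. We have not treated the cases $m=0$ or $n\le0$. We also leave open whether statements 1) and 2) of Theorem \ref{thmmain}, together with the values of the currents of one-dimensional modules, give all the relations among the $T_X$.

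\begin{thebibliography}{99}

\bibitem{AFRS} J.~Avan, L.~Frappat, M.~Rossi, P.~Sorba, \emph{Universal construction of $\cW_{q,p}$ algebras}, Commun. Math. Phys. 202 (1999) 445, math/9807048.

\bibitem{FIJKMY} O.~Foda, K.~Iohara, M.~Jimbo, R.~Kedem, T.~Miwa, H.~Yan, \emph{An elliptic quantum algebra for $\widehat{sl}_2$}, Lett. Math. Phys. 32 (1994) 259.

\bibitem{JKOS} M.~Jimbo, H.~Konno, S.~Odake, J.~Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, Transform. Groups 4 (1999) 303, q-alg/9712029.

\bibitem{AAFRS} D.~Arnaudon, J.~Avan, L.~Frappat, E.~Ragoucy, J.~Shiraishi, \emph{Sugawara and vertex operator constructions for deformed Virasoro algebras}, math/0601250.

\bibitem{AFR17} J.~Avan, L.~Frappat, E.~Ragoucy, \emph{Deformed Virasoro algebras from elliptic quantum algebras}, Commun. Math. Phys. 354 (2017) 753, arXiv:1607.05050.

\bibitem{AFR19} J.~Avan, L.~Frappat, E.~Ragoucy, \emph{Elliptic deformation of $\cW_N$-algebras}, SciPost Phys. 6 (2019) 054, arXiv:1810.11410.

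\bibitem{AFR20} J.~Avan, L.~Frappat, E.~Ragoucy, \emph{On abelianity lines in elliptic $W$-algebras}, SIGMA 16 (2020) 094, arXiv:2005.03579.

\bibitem{HLZ} Y.~Hu, Z.~Li, J.~Zhang, \emph{Central elements and determinantal identities in the elliptic quantum algebra ${\cal A}_{q,p}(\widehat{gl}_N)$}, arXiv:2607.11455.

\bibitem{Fron} C.~Fr{\o}nsdal, \emph{Quasi-Hopf deformations of quantum groups}, Lett. Math. Phys. 40 (1997) 117.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. 44 (1998) 201.

\bibitem{ESS} P.~Etingof, T.~Schedler, O.~Schiffmann, \emph{Explicit quantization of dynamical $r$-matrices for finite dimensional semisimple Lie algebras}, J. Amer. Math. Soc. 13 (2000) 595.

\bibitem{RSTS} N.~Reshetikhin, M.~Semenov-Tian-Shansky, \emph{Central extensions of quantum current groups}, Lett. Math. Phys. 19 (1990) 133.

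\bibitem{DE} J.~Ding, P.~Etingof, \emph{The center of a quantum affine algebra at the critical level}, Math. Res. Lett. 1 (1994) 469.

\bibitem{FR99} E.~Frenkel, N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\cW$-algebras}, Contemp. Math. 248 (1999) 163.

\bibitem{Bela} A.~Belavin, \emph{Dynamical symmetry of integrable quantum systems}, Nucl. Phys. B180 (1981) 189.

\bibitem{FR92} I.~Frenkel, N.~Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Commun. Math. Phys. 146 (1992) 1.

\bibitem{FIR} L.~Frappat, D.~Issing, E.~Ragoucy, \emph{The quantum determinant of the elliptic algebra ${\cal A}_{q,p}(\widehat{gl}_N)$}, arXiv:1803.00311.

\bibitem{CP} V.~Chari, A.~Pressley, \emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.

\bibitem{RT} M.~Richey, C.~Tracy, \emph{$\ZZ_n$ Baxter model: symmetries and the Belavin parametrization}, J. Stat. Phys. 42 (1986) 311.

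\bibitem{FJ} I.~Frenkel, N.~Jing, \emph{Vertex representations of quantum affine algebras}, Proc. Natl. Acad. Sci. USA 85 (1988) 9373.

\bibitem{HJ} D.~Hernandez, M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012) 1593.

\bibitem{Beck} J.~Beck, \emph{Braid group action and quantum affine algebras}, Commun. Math. Phys. 165 (1994) 555.

\end{thebibliography}

\end{document}
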